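\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\providecommand{\E}{\mathsf E}
\providecommand{\prob}{\mathsf P}
\providecommand{\Q}{\mathsf Q}
\providecommand{\Rr}{\mathsf R}
\providecommand{\e}{\mathrm e}
\providecommand{\one}{\mathbf 1}
\providecommand{\Len}{\mathcal L}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{Regularization in $L_1$ for infinitely divisible measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Talagrand's convolution conjecture, now a theorem, says that convolution
by a biased coin improves Markov's inequality by a factor $\sqrt{\log r}$.
We determine what survives of this for an arbitrary symmetric infinitely
divisible measure $\mu$ on a compact abelian group, or a central one on any
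compact group. If $\mu$ is $L_p$--improving and $m$ is the Haar measure, then
\[
m(\{f*\mu>r\})\leq \frac{1+o(1)}{\e\, r},\qquad r\to\infty ,
\]
uniformly over all probability densities $f$. The constant $1/\e$ is
attained by a hypercontractive measure on the Cantor group, so the
conjecture does not extend to this class. The obstruction comes from large
jumps. If $\mu$ contracts entropy and one jump multiplies $f*\mu$ by at most
$\e^J$, the gain is of order $\sqrt{(\log r)/J}$, which is again optimal.
\end{abstract}

\section{Introduction}
Let $G$ be a compact metrizable group with Haar probability measure $m$.
A probability measure $\mu$ on $G$ acts on $L_1(m)$ by convolution:
\[
T_\mu f(x)=\int_G f(xz)\,\mu(dz).
\]
Following Talagrand~\cite{talagrand}, we measure its regularizing effect by
\[
\psi_\mu(r)=\sup\Big\{ r\; m(\{T_\mu f>r\}) \ :\ f\geq0,\ \int_G f\,dm=1\Big\}.
\]
Markov's inequality says that $\psi_\mu\leq 1$. Talagrand conjectured that
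\begin{equation}\label{conj}
\psi_\mu(r)\leq \frac{C}{\sqrt{\log r}}
\end{equation}
when $\mu$ is the law of a sequence of independent tosses of a biased coin
on the Cantor group $\{-1,1\}^{\mathbb N}$. This measure is
\emph{$L_p$--improving}, meaning that $T_\mu$ is bounded from $L_2$ to $L_q$
for some $q>2$, and~\eqref{conj} can be seen as the trace left by this
property on $L_1$.

The Gaussian version was settled first. Ball, Barthe, Bednorz, Oleszkiewicz
and Wolff~\cite{ball} treated fixed dimension. Eldan and Lee~\cite{eldan-lee}
obtained a dimension free bound up to a power of $\log\log r$, and
Lehec~\cite{lehec} removed that factor. On the discrete cube,
Chen~\cite{chen} proved~\eqref{conj} up to a power of $\log\log r$ (see
also~\cite{xiang-zhang}), and Lu, Guo and Fang~\cite{lgf} proved it in full.
Shaposhnikov~\cite{shap} then found a short martingale proof.
Marsh~\cite{marsh} extended the inequality to tensor powers of an
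irreducible Markov semigroup on a finite set, with a constant depending on
that semigroup. Some one dimensional semigroups on infinite spaces are
treated in~\cite{glmrs}.

These dimension free results all rest on a strong local regularity of the
noise. In Gauss space it has continuous paths, and on a finite alphabet one
jump changes the regularized function by a bounded factor. It is natural to
ask whether this is needed, or whether every $L_p$--improving convolution
semigroup regularizes $L_1$. Lehec motivates the conjecture by observing
that only indicator functions saturate Markov's inequality, and that the
semigroup never produces one~\cite{lehec}. How much is this observation
worth in general?

We show that it is worth exactly a factor $\e$. For every symmetric, central,
infinitely divisible and $L_p$--improving measure,
\[
\limsup_{r\to\infty}\psi_\mu(r)\leq \frac1\e ,
\]
and equality occurs. No product structure is assumed, and nothing is assumed
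about the size or the rate of the jumps. The same proof gives~\eqref{conj}
when the effect of one jump is bounded, with the right dependence on the
bound.

The proof has two parts. The first handles small jumps. It adapts
Shaposhnikov's argument~\cite{shap} to Poisson noise, and it uses the stopped
drift of Eldan--Lee and Lehec and the reverse process of Chen. The second
handles large jumps, and seems to be new in this context. We delete the large
jumps from the path and show that the sets of deleted jumps which lead into
the level set essentially form an antichain. Antichains entered
anti--concentration with Erd\H os~\cite{erdos}, and the constant $1/\e$ has
the same Poisson origin as in the edge--statistics problem~\cite{ahkt,fks}.

\section{Main results}
A measure on $G$ is \emph{symmetric} if it is invariant under
$z\mapsto z^{-1}$. It is \emph{central} if it is invariant under conjugation,
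which is automatic when $G$ is abelian. We call $\mu$ \emph{admissible} if
for every $n$ it is the $n$-th convolution power of a symmetric central
probability measure. Every member of a convolution semigroup of symmetric
central probability measures is admissible. The letters $C,c$ denote positive
universal constants.

\begin{thm}\label{thm-main}
Let $\mu$ be admissible and $L_p$--improving. Then for every $r>1$
\[
\psi_\mu(r)\leq \frac1\e+\frac{C'}{(\log r)^{1/5}},
\]
where $C'$ depends only on an exponent $q>2$ and on
$\Vert T_\mu\Vert_{L_2\to L_q}$. Moreover, there is an admissible measure on
the Cantor group such that $\Vert T_\mu\Vert_{L_2\to L_3}=1$ and
$\limsup_{r\to\infty}\psi_\mu(r)=1/\e$.
\end{thm}

The $L_p$--improving property only serves to guarantee that the noise moves
most points of a small set out of that set. The underlying inequality has no
such hypothesis.

\begin{thm}\label{thm-level}
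Let $\mu$ be admissible, let $f$ be a probability density and let $r>0$.
Assume that $A=\{T_\mu f>r\}$ has positive measure, and let
\[
\sigma=\frac1{m(A)}\int_A T_\mu\one_A\,dm
\]
be its noise stability. Then
\begin{equation}\label{level1}
r\,m(A)\leq 1-c\,(1-\sigma)^2
\end{equation}
and
\begin{equation}\label{level2}
r\,m(A)\leq \frac1\e+\frac{C}{(\log(1/\sigma))^{1/5}} .
\end{equation}
\end{thm}

Thus Markov's inequality can be almost sharp only on an almost invariant
set. As soon as $r\,m(A)\geq 1/\e+\varepsilon$, the stability of $A$ is bounded
below in terms of $\varepsilon$ alone, whatever the group and the measure.

Our last result recovers Talagrand's decay. Given a finite symmetric central
measure $\nu$, let
\begin{equation}\label{semigroup}
Lh(x)=\int_G \big(h(xz)-h(x)\big)\,\nu(dz),\qquad P_t=\e^{tL}.
\end{equation}
Then $P_1=T_\mu$, where $\mu$ is the compound Poisson measure with L\'evy
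measure $\nu$. For a probability density $h$ we write
$\Ent(h)=\int h\log h\,dm$.

\begin{thm}\label{thm-bounded}
Let $\kappa\in(0,1]$ be such that $\Ent(P_1h)\leq(1-\kappa)\Ent(h)$ for every
probability density $h$. Let $f$ be a probability density and let $J\geq1$ be
such that
\[
P_1f(xz)\leq \e^J P_1f(x)\quad\text{for $m\otimes\nu$--almost every }(x,z).
\]
Then for every $r>1$
\[
m(\{P_1f>r\})\leq \frac Cr\,\sqrt{\frac{J}{\kappa\log r}} .
\]
\end{thm}

Consider for instance the operator on $(\mathbb Z/q\mathbb Z)^n$ which keeps
each coordinate with probability $\rho$ and resamples it otherwise. By
Shearer's inequality we may take $\kappa=1-\rho$, and
$J=\log(\e+q\rho/(1-\rho))$ works for every $f$. For $q=2$ we get the theorem
of~\cite{lgf}. For large $q$ the constant is of order $\sqrt{\log q}$, and this
is optimal. Indeed, let $\rho=1/2$, $q\geq8$ and $f=q^n\one_{\{0\}}$. Then
$P_1f=2^{-n}(1+q)^N$, where $N$ is the number of vanishing coordinates, and $N$
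is binomial under $P_1f\,dm$. If $n$ is large and $r$ is just below the most
likely value of $P_1f$, then $\log r$ is of order $n\log q$ and
$r\,m(\{P_1f>r\})\geq c/\sqrt n$.

Infinite divisibility cannot be dropped. The uniform measure on the subset
$\{-1,1\}^{\mathbb N}$ of $(\mathbb Z/3\mathbb Z)^{\mathbb N}$ is symmetric and
$L_p$--improving~\cite{ag}. But it maps the indicator of
$\{x_1=\dots=x_n=0\}$ to a multiple of an indicator, so that
$\limsup\psi_\mu=1$. A Dirac mass on the circle shows that
Theorem~\ref{thm-level} also needs the symmetry.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
H\"older's and Markov's inequalities give
\[
\sigma\leq \Vert T_\mu\Vert_{L_2\to L_q}\,m(A)^{1/2-1/q}
\leq \Vert T_\mu\Vert_{L_2\to L_q}\,r^{-(1/2-1/q)} .
\]
So the upper bound follows from~\eqref{level2} when $r$ is large, and from
$\psi_\mu\leq1$ otherwise.

For the example, let $H_k=(\mathbb Z/2\mathbb Z)^{3k}$, a group of order
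$q_k=8^k$, and let $m_k$ be its uniform measure. Put $n_k=2^k$,
$\rho_k=2^{-k}$ and
\[
G=\prod_{k\geq1}H_k^{\,n_k},\qquad
\mu=\bigotimes_{k\geq1}\big(\rho_k\delta_0+(1-\rho_k)m_k\big)^{\otimes n_k}.
\]
Then $G$ is the Cantor group. Replacing $\rho_k$ by $\rho_k^{1/n}$ gives an
$n$-th root of $\mu$, so $\mu$ is admissible.

By~\cite[Theorems 3.5 and A.1]{dsc}, resampling a uniform variable on $q$
points at rate one for a time $t$ is a contraction from $L_2$ to $L_p$ provided
\[
p-1\leq \exp\Big(\frac{4t\,(1-2/q)}{\log(q-1)}\Big).
\]
For $q=q_k$ and $t=\log(1/\rho_k)=\frac13\log q_k$ the right hand side is at
least $\e$. Each factor of $T_\mu$ is therefore a contraction from $L_2$ to
$L_3$, and so is $T_\mu$, by tensorization.

Let $f_k$ be the normalized indicator of the event that the $n_k$ coordinates
$x_1,\dots,x_{n_k}$ of the $k$-th block vanish. Then
\[
T_\mu f_k=\prod_{i=1}^{n_k}\big(1-\rho_k+\rho_kq_k\one_{\{x_i=0\}}\big).
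\]
This exceeds $r_k=\rho_kq_k(1-\rho_k)^{n_k-1}$ as soon as one $x_i$ vanishes,
an event of measure $(1+o(1))\,n_k/q_k$. Since $r_k\to\infty$ and
$r_kn_k/q_k\to1/\e$, we get $\limsup\psi_\mu\geq1/\e$.
\end{proof}

\begin{rem}
We do not know whether $\psi_{\mu_t}(r)$ must tend to $0$ when $(\mu_t)$ is a
hypercontractive semigroup of admissible measures and $t$ is large enough.
The exponent $1/5$ has no significance.
\end{rem}

It remains to prove Theorems~\ref{thm-level} and~\ref{thm-bounded}.

\section{Preliminaries: the Poisson construction}
We first reduce Theorem~\ref{thm-level} to the setting~\eqref{semigroup}.
Write $\mu=\lambda_n^{*2n}$ with $\lambda_n$ symmetric and central, and let
$\mu_n$ be the compound Poisson measure with L\'evy measure
$n\,\lambda_n*\lambda_n+m/n$. Convolution by $\lambda_n*\lambda_n$ is
self--adjoint with spectrum in $[0,1]$, and $x^n-\e^{n(x-1)}$ tends to $0$
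uniformly on $[0,1]$. So $T_{\mu_n}\to T_\mu$ in operator norm on $L_2$, and
consequently $T_{\mu_n}f\to T_\mu f$ in $L_1$. If $m(\{T_\mu f=r\})=0$, then the
measure and the stability of the level set converge. The other values of $r$
are reached by decreasing limits. We may thus assume that $T_\mu=P_1$ and that
$\nu$ dominates a positive multiple of $m$. In Theorem~\ref{thm-bounded} we may
assume that $f$ is bounded away from $0$, by considering
$(1-\varepsilon)f+\varepsilon$.

Let $g=P_1f$. We treat both theorems together by means of a weight $W$:
\[
W=\one_{\{g>r\}}\ \text{ for Theorem~\ref{thm-level}},\qquad
W=\min(g/r,1)^2\ \text{ for Theorem~\ref{thm-bounded}}.
\]
In both cases $P_tW>0$ for $t>0$. The quantity to be estimated is
\[
\alpha=r\,w,\qquad\text{where }w=\int_GW\,dm .
\]
Note that $\alpha\leq1$.

Fix $s>0$. Under a probability $\prob$, let $X_0$ have law $m$ and let $\omega$
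be an independent Poisson process on $[0,1]\times G\times(0,1+s]$ with
intensity $da\,\nu(dz)\,du$. We call $a$ the \emph{rank}, $z$ the \emph{mark}
and $u$ the \emph{time} of a point. We write $p=(a,z)$ and $dp=da\,\nu(dz)$.
For a finite set $D$ of points put
\[
X(D)=X_0\prod_{D}z ,
\]
where the marks are multiplied in order of increasing rank. The times play no
role in $X(D)$. When $G$ is abelian the ranks can be ignored as well.

Given $p=(a,z)$, let $p^D=b^{-1}zb$, where $b$ is the ordered product of the
marks of $D$ of rank larger than $a$. If $E$ is disjoint from $D$, then
\begin{equation}\label{insert}
X(D\cup E)=X(D)\prod_{p\in E}p^D ,
\end{equation}
again in order of increasing rank. Since $\nu$ is central, the map
$p\mapsto(a,p^D)$ preserves $dp$.

Let $\omega_u$ be the set of points of time at most $u$, let $\mathcal F_u$ be
generated by $X_0$ and $\omega_u$, and put
\[
X_u=X(\omega_u),\qquad Y=X(\omega),\qquad X_s^p=X(\omega_s\cup\{p\}).
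\]
By~\eqref{insert}, the jumps $(u,X_{u-}^{-1}X_u)$ have compensator
$du\,\nu(dz)$. So $(X_u)$ is the stationary random walk with generator $L$, and
it is reversible because $\nu$ is symmetric. Formula~\eqref{insert} also gives
\begin{equation}\label{fresh}
\E[f(Y)\mid\mathcal F_s]=g(X_s),\qquad
\E\big[f(X(\omega\cup\{p\}))\mid\mathcal F_s\big]=g(X_s^p).
\end{equation}
We shall use Mecke's formula~\cite[Chapter 4]{last-penrose}. For a Poisson
process $\omega$ with diffuse intensity $\Lambda$ and for $F\geq0$,
\[
\E\sum_{E\subset\omega,\ |E|=j}F(E,\omega\setminus E)
=\frac1{j!}\int\E\,F(\{y_1,\dots,y_j\},\omega)\,\Lambda^{\otimes j}(dy).
\]

Two other probability measures are needed:
\[
d\Q=f(Y)\,d\prob,\qquad d\Rr=\frac{W(X_s)}{w}\,d\prob .
\]
The symbol $\E$ without subscript always refers to $\prob$. By~\eqref{fresh},
the density of $\Q$ on $\mathcal F_s$ is $g(X_s)$. List the points of $\omega$
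by increasing rank as $(p_i,T_i)$, and let $\mathcal G$ be generated by $X_0$
and the list $(p_i)$. Since $Y$ is $\mathcal G$--measurable,
\begin{equation}\label{times}
\text{under $\Q$, given $\mathcal G$, the $T_i$ are independent and uniform on $(0,1+s]$.}
\end{equation}
This is how we exploit the fact that $g$ has been regularized.

To describe $\Rr$, put for $u\leq s$
\[
U_u=P_{s-u}W,\qquad M_u=U_u(X_u),
\]
and for $u<s$
\[
\varphi_u(z)=\frac{U_u(X_{u-}z)}{U_u(X_{u-})}.
\]
Then $M_u/w$ is the density of $\Rr$ on $\mathcal F_u$, and under $\Rr$ the
jumps have compensator $\varphi_u(z)\,du\,\nu(dz)$. Below, sums and products
over ``jumps'' run over the jumps $(u,z)$ of $X$ in $(0,s]$, and $\iint$
denotes integration against $du\,\nu(dz)$ on $(0,s)\times G$. Since
$\partial_uU_u=-LU_u$, we have $\Rr$--almost surely
\begin{equation}\label{expo}
M_s=M_0\prod_{\rm jumps}\varphi\;\exp\Big(-\iint(\varphi-1)\Big).
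\end{equation}
Finally, let $\vartheta(y)=\min\big((y-1)_+,1\big)$ and
\[
\Len=\sum_{\rm jumps}\vartheta(\varphi)^2,\qquad
H=\iint\Big(\varphi\,\vartheta(\varphi)^2+(1-\varphi)_+^2\Big),\qquad
\Delta=\max_{\rm jumps}\varphi ,
\]
with $\Delta=1$ if there is no jump. We call $\Len$ the \emph{length} of the
path. It counts the upward steps of $M$, a large step counting for one.

\section{Proof of the main results}
Under $\Rr$ the process $M$ climbs from a small value to a value close to $1$.
There are three steps. First, long paths carry little mass.

\begin{prop}\label{prop-long}
For every $k\geq1$
\[
\alpha\;\E_\Rr[\min(\Len,k)]\leq 6\,(1+\sqrt s)\sqrt k .
\]
If $W=\one_{\{g>r\}}$, the right hand side can be multiplied by
$\sqrt{1-\alpha}$.
\end{prop}

Second, a short path cannot climb far without a large jump.

\begin{prop}\label{prop-short}
For every $k\geq1$ and $B\geq\e$
\begin{gather}
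\E_\Rr\big[H\,\one_{\{\Len<k\}}\big]\leq4\,\E_\Rr[\min(\Len,k)],\label{short1}\\
\E_\Rr\big[(M_s/M_0)^{1/\log B}\,\e^{-3H}\,\one_{\{\Delta<B\}}\big]\leq1.\label{short2}
\end{gather}
\end{prop}

Third, short paths with a large jump carry a mass of at most about $1/\e$.

\begin{prop}\label{prop-big}
Let $W=\one_{\{g>r\}}$. For every $B\geq2$ and $h>0$
\[
\alpha\;\Rr(\Delta\geq B,\ H\leq h)\leq\frac1\e+s+\big(\e^{h/B}-1\big).
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm-level}]
Here $\alpha=r\,m(A)$. We have $M_s=1$ almost surely under $\Rr$, and
\begin{equation}\label{M0}
\E_\Rr[M_0]=\frac{\langle\one_A,P_{2s}\one_A\rangle}{m(A)} .
\end{equation}

For~\eqref{level1} we may assume that $\alpha\geq1/2$. Take $s=1/2$, so that
$\E_\Rr[M_0]=\sigma$. By Proposition~\ref{prop-long},
\[
\delta:=\E_\Rr[\min(\Len,1)]\leq C\sqrt{1-\alpha}.
\]
If $\Len<1$ then $\Delta<2$. Also
$\e^{-3H}/M_0\geq(2-M_0)\e^{-3H}\geq2-M_0-6H$. So~\eqref{short2} with $B=\e$
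and~\eqref{short1} with $k=1$ give
\[
\E_\Rr\big[(2-M_0)\one_{\{\Len<1\}}\big]\leq1+24\,\delta .
\]
Since $\Rr(\Len\geq1)\leq\delta$, we get $1-\sigma\leq26\,\delta$. This
proves~\eqref{level1}.

For~\eqref{level2}, let $\eta=(\log(1/\sigma))^{-1/5}$. We may assume that
$\eta$ is smaller than any given universal constant. Choose
\[
s=\eta,\qquad k=\eta^{-2},\qquad h=\eta^{-3},\qquad B=\eta^{-4}.
\]
Proposition~\ref{prop-long} and~\eqref{short1} give
\[
\alpha\,\Rr(\Len\geq k)\leq12\,\eta,\qquad \Rr(\Len<k,\ H>h)\leq4\,\eta .
\]
By~\eqref{M0}, the spectral theorem and Jensen's inequality,
$\E_\Rr[M_0]\leq\sigma^{2s}$. Hence
\[
\Rr(M_0>\sigma^s)\leq\sigma^s=\exp(-\eta^{-4})\leq\eta .
\]
By~\eqref{short2},
\[
\Rr\big(\Delta<B,\ H\leq h,\ M_0\leq\sigma^s\big)
\leq\exp\Big(3\eta^{-3}-\frac{\eta^{-4}}{4\log(1/\eta)}\Big)\leq\eta .
\]
Lastly, Proposition~\ref{prop-big} gives
\[
\alpha\,\Rr(\Delta\geq B,\ H\leq h)\leq\frac1\e+3\,\eta .
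\]
These five events cover the whole space and $\alpha\leq1$. Therefore
$\alpha\leq1/\e+21\,\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-bounded}]
Let $\ell=\log r$. Since $m(\{g>r\})\leq w$, it is enough to prove that
$\alpha\leq C\sqrt{J/(\kappa\ell)}$. We may assume that $\ell/J$ exceeds a large
universal constant and that $\alpha\geq1/\sqrt\ell$. Take
$s=\lceil4/\kappa\rceil$.

Under $\Rr$ the variable $X_0$ has density $v=P_sW/w$, and
\[
\Ent(v)\leq(1-\kappa)^s\Ent(W/w)\leq\e^{-4}\log(1/w)\leq2\e^{-4}\ell .
\]
As $M_0\leq v(X_0)/r$, it follows that
\[
\Rr(M_0>r^{-1/2})\leq\Rr\big(\log v(X_0)>\ell/2\big)
\leq\frac{\Ent(v)+1}{\ell/2}\leq\frac18 .
\]
Next, $\int\sqrt W\,dm\leq1/r$ gives
\[
\Rr(M_s<r^{-1/4})\leq\frac{r^{-1/8}}{w}\int_G\sqrt W\,dm
\leq r^{-1/8}\sqrt\ell\leq\frac18 .
\]
So $M_s/M_0\geq r^{1/4}$ with $\Rr$--probability at least $3/4$.

By hypothesis $W(xz)\leq\e^{2J}W(x)$ almost everywhere. Since $\nu$ is central,
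$P_t$ commutes with right translations, so $U_u$ satisfies the same inequality.
Thus $\Delta\leq\e^{2J}$ almost surely. Apply Proposition~\ref{prop-short} with
$B=\e^{3J}$, $h=\ell/(72J)$ and $k=h/32$. We get
\[
\Rr\big(M_s/M_0\geq r^{1/4},\ H\leq h\big)\leq\e^{-\ell/(24J)}\leq\frac18,
\qquad \Rr(\Len<k,\ H>h)\leq\frac18 .
\]
Hence $\Rr(\Len\geq k)\geq1/2$, and Proposition~\ref{prop-long} yields
\[
\alpha\leq\frac{12\,(1+\sqrt s)}{\sqrt k}\leq C\sqrt{\frac J{\kappa\ell}} .
\qedhere
\]
\end{proof}

\section{Proof of the length estimates}
\begin{proof}[Proof of Proposition~\ref{prop-long}]
Let $\Len_{u-}$ be the contribution to $\Len$ of the jumps before time $u$.
Consider the predictable function
\[
\theta_u(z)=\vartheta(\varphi_u(z))\,\one_{\{\Len_{u-}<k\}} .
\]
It satisfies
\begin{equation}\label{stopped}
\min(\Len,k)\leq\sum_{\rm jumps}\theta^2\leq k+1\leq2k .
\end{equation}
A point $p$ arriving at time $u$ would produce the jump $p^{\omega_{u-}}$.
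Accordingly we write
\[
\theta_u(p)=\theta_u(p^{\omega_{u-}}),\qquad\Theta_u(p)=\int_0^u\theta_t(p)\,dt,
\]
so that $\int\Theta_s(p)\,dp=\iint\theta$. Put
\[
V=\sum_{T_i\leq s}\theta_{T_i}(p_i),\qquad
V'=\sum_{T_i>s}\Theta_s(p_i),\qquad N=V-\iint\theta .
\]

\emph{Step 1: $N$ is large under $\Rr$.} For $y\geq1$ we have
$y-1\geq y\,\vartheta(y)/2$. Using the compensator under $\Rr$ and
then~\eqref{stopped}, we get
\begin{equation}\label{step1}
\E_\Rr[N]=\E_\Rr\iint\theta\,(\varphi-1)
\geq\frac12\,\E_\Rr\iint\theta^2\varphi
\geq\frac12\,\E_\Rr[\min(\Len,k)] .
\end{equation}

\emph{Step 2: a convexity inequality.} Let $\lambda>0$,
$\Phi=(g-\lambda)_+$ and $\chi=\one_{\{g(X_s)>\lambda\}}$. Adding a point at
time $u$ does not change $\theta_u$. So Mecke's formula and the convexity of the
positive part give
\[
\begin{split}
\E[\Phi(X_s)N]&=\E\int\Theta_s(p)\big(\Phi(X_s^p)-\Phi(X_s)\big)\,dp\\
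&\geq\E\Big[\chi\int\Theta_s(p)\big(g(X_s^p)-g(X_s)\big)\,dp\Big].
\end{split}
\]
The left hand side equals
\[
\E_\Q[\chi V]-\E\Big[\chi\,g(X_s)\int\Theta_s(p)\,dp\Big]-\lambda\,\E[\chi N].
\]
The interval $(s,1+s]$ has length one, so Mecke's formula and~\eqref{fresh}
give
\[
\E_\Q[\chi V']=\E\Big[\chi\int\Theta_s(p)\,g(X_s^p)\,dp\Big].
\]
Combining the last three displays, we obtain
\begin{equation}\label{step2}
\lambda\,\E\big[\one_{\{g(X_s)>\lambda\}}N\big]
\leq\E_\Q\big[\one_{\{g(X_s)>\lambda\}}(V-V')\big].
\end{equation}

\emph{Step 3: $V-V'$ is small under $\Q$.} Let $b=1+s$. We work under $\Q$, in
the filtration $(\mathcal G\vee\mathcal F_u)$. By~\eqref{times}, the processes
\[
\xi_i(u)=\one_{\{T_i\leq u\}}-\int_0^u\frac{\one_{\{T_i\geq t\}}}{b-t}\,dt
\]
are martingales without common jumps. We have
\[
d\Big(\frac{\one_{\{T_i>u\}}}{b-u}\Big)=-\frac{d\xi_i(u)}{b-u},
\]
and $b-s=1$. So an integration by parts gives
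\[
V-V'=\sum_i\int_0^s\theta_u(p_i)\,d\xi_i(u)
+\sum_i\int_0^s\frac{\Theta_u(p_i)}{b-u}\,d\xi_i(u).
\]
In particular $\E_\Q[V-V']=0$. By~\eqref{stopped}, the first sum has second
moment
\[
K:=\E_\Q\sum_i\int_0^s\theta_t(p_i)^2\,\frac{\one_{\{T_i\geq t\}}}{b-t}\,dt
=\E_\Q\sum_{\rm jumps}\theta^2\leq2k .
\]
For the second sum we use $\Theta_u^2\leq s\int_0^u\theta_t^2\,dt$ and the
martingale property of $\one_{\{T_i>u\}}/(b-u)$. They show that for every
$u\leq s$
\[
\E_\Q\sum_i\Theta_u(p_i)^2\,\frac{\one_{\{T_i\geq u\}}}{b-u}\leq sK .
\]
So the second sum has second moment at most $sK\int_0^s(b-u)^{-2}du\leq sK$.
Altogether
\begin{equation}\label{step3}
\Vert V-V'\Vert_{L_2(\Q)}\leq(1+\sqrt s)\sqrt{2k}.
\end{equation}

\emph{Conclusion.} Suppose that $W=\one_{\{g>r\}}$. Then
$\Q(g(X_s)\leq r)\leq1-\alpha$. Since $V-V'$ is centered, \eqref{step2} with
$\lambda=r$ gives
\[
\alpha\,\E_\Rr[N]\leq-\E_\Q\big[\one_{\{g(X_s)\leq r\}}(V-V')\big]
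\leq\sqrt{1-\alpha}\;\Vert V-V'\Vert_{L_2(\Q)} .
\]
In the other case $W=2r^{-2}\int_0^r\lambda\,\one_{\{g>\lambda\}}\,d\lambda$,
and integrating~\eqref{step2} gives
\[
\alpha\,\E_\Rr[N]\leq2\,\Vert V-V'\Vert_{L_2(\Q)} .
\]
In both cases the result follows from~\eqref{step1} and~\eqref{step3}.
\end{proof}

The length only sees the upward jumps of $M$. But $M$ also climbs when downward
jumps fail to occur. To control this effect we read the path in both directions
of time, in the spirit of Lyons and Zheng~\cite{lyons-zheng}. This is where the
symmetry of $\nu$ is essential.

\begin{proof}[Proof of Proposition~\ref{prop-short}]
Under $\Rr$, the sum defining $\Len$ has compensator
$H_+=\iint\varphi\,\vartheta(\varphi)^2$. Stop this sum when it first reaches
$k$. The stopped sum is at most $\min(\Len,k+1)\leq2\min(\Len,k)$, and on
$\{\Len<k\}$ no stopping occurs. Hence
\[
\E_\Rr\big[H_+\one_{\{\Len<k\}}\big]\leq2\,\E_\Rr[\min(\Len,k)] .
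\]
Now run the path from time $s$ down to time $0$. The walk is reversible under
$\prob$, and the density of $\Rr$ depends on $X_s$ only. So under $\Rr$ the
reversed path is the walk with generator $L$ started from the law $W\,dm/w$. If
it jumps from $x$ to $xz$ at the instant $u$, then $\Len$ receives the term
$\vartheta\big(U_u(x)/U_u(xz)\big)^2$. In the filtration of the reversed path,
the total compensator of the same sum is therefore
\[
H_-=\iint\vartheta(1/\varphi)^2\geq\iint(1-\varphi)_+^2 .
\]
The stopping argument applies to $H_-$ as well. Since $H\leq H_++H_-$, this
proves~\eqref{short1}.

For~\eqref{short2}, let $\gamma=1/\log B\in(0,1]$. Put
$\tilde\varphi=\varphi$ where $\varphi<B$ and $\tilde\varphi=1$ elsewhere, and
let
\[
Z=\prod_{\rm jumps}\tilde\varphi\;\exp\Big(-\iint(\tilde\varphi-1)\Big).
\]
By~\eqref{expo}, $M_s\leq M_0Z$ on $\{\Delta<B\}$. Let
$F(y)=y^{1+\gamma}-1-(1+\gamma)(y-1)$. The inequality
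$y^\gamma\leq1+\gamma(y-1)$ gives $F(y)\leq(y-1)^2$, which we use for $y\leq2$.
For $2\leq y\leq B$ we have $F(y)\leq y^{1+\gamma}\leq\e y$. Hence
$\iint F(\tilde\varphi)\leq3H$, and
\[
Z^{1+\gamma}\e^{-3H}\leq\prod_{\rm jumps}\tilde\varphi^{1+\gamma}\;
\exp\Big(-\iint(\tilde\varphi^{1+\gamma}-1)\Big).
\]
The right hand side is a stochastic exponential with bounded integrand. So it
has mean one under $\prob$, given $X_0$. The left hand side of~\eqref{short2}
is thus at most
\[
\frac1w\,\E\big[M_0Z^{1+\gamma}\e^{-3H}\big]\leq\frac{\E[M_0]}w=1 .\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop-big}}
Recall that an \emph{antichain} is a family of sets none of which contains
another. We need the following variant of Sperner's theorem, which we prove by
Lubell's random chain argument~\cite{lubell}.

\begin{lem}\label{lem-sperner}
Let $S$ be a random subset of a finite set. Assume that the events
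$\{i\in S\}$ are independent and have probability at most $s/(1+s)$. If
$\mathcal A$ is an antichain of non--empty sets, then
\[
\prob(S\in\mathcal A)\leq\frac1\e+s .
\]
\end{lem}

\begin{proof}
Write $\prob(i\in S)=1-\e^{-\lambda_i}$, so that $\lambda_i\leq s$. We may
assume that $\Lambda=\sum\lambda_i>0$. Let $I_1,I_2,\dots$ be independent with
law $(\lambda_i/\Lambda)$, and let $S_j=\{I_1,\dots,I_j\}$. If $N$ is an
independent Poisson variable of mean $\Lambda$, then $S_N$ has the law of $S$.

Let $\tau\in\{1,2,\dots,\infty\}$ be the first $j$ such that
$S_j\in\mathcal A$. If $S_N\in\mathcal A$, then $\tau\leq N$ and $S_\tau=S_N$,
because $\mathcal A$ is an antichain. So either $N=\tau$, or $I_N$ repeats an
earlier term. Since $N$ and $\tau$ are independent,
\[
\prob(N=\tau)\leq\max_{j\geq1}\frac{\Lambda^j\e^{-\Lambda}}{j!}
\leq\max_{j\geq1}\frac{j^j\e^{-j}}{j!}=\frac1\e .
\]
The probability that $I_N$ is a repetition is at most
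$\E[N]\sum_i(\lambda_i/\Lambda)^2\leq s$.
\end{proof}

Let $A=\{g>r\}$ and $\varepsilon=h/B$. We examine the points of $\omega_s$ in
order of time and declare each of them \emph{ordinary} or \emph{special}. Let
$D_{u-}$ be the set of ordinary points of time less than $u$. Call a pair
$(p,u)$ with $u<s$ \emph{steep} if
\[
U_u\big(X(D_{u-}\cup\{p\})\big)\geq B\;U_u\big(X(D_{u-})\big).
\]
Let $\Sigma$ be the set of steep pairs $(p,u)$ such that the steep pairs of time
less than $u$ have $dp\,du$--measure at most $\varepsilon$. A point of
$\omega_s$ is special if it lies in $\Sigma$, and ordinary otherwise. This is
well defined, since the section of $\Sigma$ at time $u$ depends only on $X_0$
and $D_{u-}$. In words, we follow a second walk which ignores the large jumps.
The measure $|\Sigma|$ of $\Sigma$ is at most $\varepsilon$.

Let $D$ and $S$ be the sets of ordinary and special points. The set $\Sigma$ is
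a function of $X_0$ and $D$. An induction on the points, in order of time, gives
the following property.
\begin{quote}
$(*)$ For a given $X_0$, the configurations on $(0,s]$ whose set of ordinary
points is $D$ are exactly the configurations $D\cup E$ with $E\subset\Sigma$.
\end{quote}

If $S$ is empty, the second walk coincides with $X$. The steep pairs then have
measure $\iint\one_{\{\varphi\geq B\}}\leq H/B$. If moreover $H\leq h$, they all
belong to $\Sigma$, and this forces $\Delta<B$. Therefore
\begin{equation}\label{big0}
\alpha\,\Rr(\Delta\geq B,\ H\leq h)\leq r\,\prob(X_s\in A,\ S\neq\emptyset).
\end{equation}

Call the configuration \emph{reducible} if there is a non--empty set
$E\subset S$ such that $X(\omega_s\setminus E)\in A$. By~$(*)$, removing $E$
does not change $\Sigma$. So Mecke's formula bounds the expected number of such
sets $E$ by
\[
\sum_{j\geq1}\frac1{j!}\,\E\big[\one_A(X_s)\,|\Sigma|^j\big]
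\leq(\e^\varepsilon-1)\,m(A).
\]
Since $r\,m(A)\leq1$, we get
\begin{equation}\label{big1}
r\,\prob(\text{reducible})\leq\e^\varepsilon-1 .
\end{equation}

Let $\mathcal E$ be the event that $X_s\in A$, that $S\neq\emptyset$ and that the
configuration is not reducible. It belongs to $\mathcal F_s$, and $g(X_s)>r$ on
$\mathcal E$. Hence
\begin{equation}\label{big2}
r\,\prob(\mathcal E)\leq\Q(\mathcal E).
\end{equation}
To estimate $\Q(\mathcal E)$, condition on $\mathcal G$ and on the ordinary
points together with their times. This fixes $\Sigma$. For each remaining index
$i$, let
\[
\Sigma_i=\{u\leq s:\ (p_i,u)\in\Sigma\}.
\]
By~\eqref{times} and~$(*)$, the remaining times are conditionally independent,
and $T_i$ is uniform on $\Sigma_i\cup(s,1+s]$. So the remaining points belong to
$S$ independently, with probabilities
\[
\frac{|\Sigma_i|}{1+|\Sigma_i|}\leq\frac s{1+s}.
\]
Recall that $X(D\cup E)$ does not depend on the times of the points of $E$. Under
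our conditioning it is thus a deterministic function of the set of indices of
$E$. Let $\mathcal A$ be the family of non--empty sets $E$ of remaining indices
such that $X(D\cup E)\in A$, while $X(D\cup E')\notin A$ for every proper subset
$E'$ of $E$. This is an antichain, and $\mathcal E=\{S\in\mathcal A\}$.
Lemma~\ref{lem-sperner} gives
\[
\Q(\mathcal E)\leq\frac1\e+s .
\]
Together with~\eqref{big0}, \eqref{big1} and~\eqref{big2}, this proves
Proposition~\ref{prop-big}.

\end{document}
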